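# Transverse Meissner transition of interacting vortices in a planar array of columnar pins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar superconductor with columnar pins expels a transverse field until the tilt $h$ reaches a critical value $h_c$. Above it, the transverse flux grows as $(h-h_c)^\zeta$. A random-walk argument predicts $\zeta=1/2$, whereas Refael, Hofstetter and Nelson found $\zeta=1$ for vortices that map onto free fermions. We prove $\zeta=1$ for two families of interacting vortices, without expanding in the interaction. We assume smoothly distributed pinning energies and a hopping distribution with a heavy enough tail at zero, as produced by dilute, randomly placed pins. We also find the exact slope. At fixed parallel field it is $1/(\pi^2\kappa)$, where $\kappa$ is the compressibility of the interacting Bose glass.

## I. Introduction

Vortex lines among columnar defects are equivalent to bosons in a random potential, and a transverse field acts on these bosons as an imaginary vector potential $h$ [1,2]. In the Bose glass the lines stay locked to the columns at small $h$. This transverse Meissner effect ends at a critical tilt, beyond which the transverse flux behaves as

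$$B\propto(h-h_c)^\zeta. \tag{1}$$

Hwa, Nelson and Vinokur [3] described the tilted phase as a dilute array of lines of kinks. Treating each line as a random walk gives $\zeta=1/2$ in 1+1 dimensions. Refael, Hofstetter and Nelson [4] obtained $\zeta=1$ instead, for hard-core vortices with no further interaction. These are free fermions, with Luttinger parameter $g=1$, so their calculation does not decide which exponent applies to interacting vortices.

The exact results for disordered arrays rely on single-particle spectra [5] or on determinants, as in the recent analysis of dimers with layered disorder [6]. Interactions have been treated in the Hartree–Bogoliubov approximation [7], for a single pin [8], and by strong-disorder renormalization without random pinning energies [9]. Without disorder, the square-root law is known to survive weak interactions in dimer models [10]. To our knowledge, $\zeta$ has not been established for any planar array that has both disorder and interactions beyond the hard core. We do so here.

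### A. Statement of the problem

Consider a ring of $L$ pins with

$$
\begin{aligned}
H=\sum_x\Big[&-w_x\big(e^{h}b^\dagger_{x+1}b_x+e^{-h}b^\dagger_xb_{x+1}\big)+(\epsilon_x-\mu)n_x\\
&+V_xn_xn_{x+1}+\tfrac U2n_x(n_x-1)\Big].
\end{aligned}\tag{2}
$$

A pin holds at most $q$ vortices, and $b^\dagger|n\rangle=|n+1\rangle$ for $n<q$. We treat two cases.

- **Model A:** $q=1$ and $0\le V_x\le2w_x$. In a clean half-filled array this range covers $1/2\le g\le1$. Reference [4] has $V_x=0$.
- **Model B:** $q=2$, $V_x=0$, and any $U>0$. This is a spin-1 XY chain with single-ion anisotropy.

The $\epsilon_x$ are independent of each other and of the bonds, with a common $C^3$ density $\rho$ of compact support. The pairs $(w_x,V_x)$ are independent and identically distributed, with $0<w\le1$, $\mathbb E|\ln w|<\infty$, and

$$\mathbb P(w\le t)\ge c\,t^{\alpha}\quad(0<t\le1),\qquad\text{for some }c>0,\ \alpha<\tfrac1{60}. \tag{3}$$

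For Poisson-distributed pins with mean spacing $\bar a$ and $w=e^{-a/\xi}$, we have $\alpha=\xi/\bar a$. Since $c$ is arbitrary, all but a tiny fraction of the bonds may also be equal and strong. The disorder in $\epsilon$ may be arbitrarily weak.

Let $E(\mu,h)$ be the eigenvalue with the smallest real part. It is real by the Perron–Frobenius theorem. The tilt energy and the transverse flux are

$$W(h)=\frac{E(\mu,0)-E(\mu,h)}L,\qquad B=\frac{\partial W}{\partial h}. \tag{4}$$

Transposition shows that $W$ is even. It is also convex, because $\mathrm{Tr}\,e^{-\beta H}$ is a positive combination of exponentials $e^{hLm}$. Either one-sided derivative may be used for $B$.

### B. Summary of results

We prove the following for both models.

1. The limit $\Omega(\mu)=\lim E(\mu,0)/L$ is twice continuously differentiable. Write $n=-\Omega'$ and $\kappa=dn/d\mu$.
2. There is a continuously differentiable critical tilt $h_c(\mu)>0$, and $B\to0$ for $|h|<h_c$.
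3. Wherever $\kappa>0$, as $h\downarrow h_c$,

$$\boxed{B=\frac{h-h_c}{\pi^2\kappa}\,[1+o(1)]\quad\text{at fixed }\mu,} \tag{5}$$

$$\boxed{B=\frac{\kappa\,(h-h_c)}{\pi^2\kappa^2+(dh_c/d\mu)^2}\,[1+o(1)]\quad\text{at fixed }n.} \tag{6}$$

By Sard's theorem, $\kappa>0$ at almost every filling $0<n<q$. The limit $L\to\infty$ is taken first, in probability. Thus, for any tolerance and any $h>h_c$ close enough to $h_c$, the probability that the relative error exceeds the tolerance tends to zero.

The mechanism is simple. A kink line that meets a state with excitation energy $\delta$ can follow a column for a length $1/\delta$. In a compressible glass these lengths have a Cauchy tail, so the line is not a random walk of finite variance. We show that these resonances give the entire leading repulsion between kink lines.

Section II derives correlation inequalities. Section III cuts the ring into interacting blocks, and Sec. IV solves an isolated resonance. Sections V and VI give matching bounds on $W$ and deduce Eqs. (5) and (6). All estimates are uniform for $\mu$ in a compact interval.

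## II. Equivalent models

Consider an open segment of pins $1,\dots,\ell$. The tilt can be gauged away, leaving a Hermitian Hamiltonian $K$. Let $E_N$ be its lowest eigenvalue with $N$ vortices. We call $e_N=E_N-E_{N-1}$ the *levels*, which are measured from $\mu$, and $\gamma_N=e_{N+1}-e_N$ the *charge gaps*.

Almost surely the ground state $|0\rangle$ is unique. Let it have $N_0$ vortices and energy $E_*$, and evolve in imaginary time with $\mathcal K=K-E_*$. For increasing sequences $t_i$ and $t_i'$, define

$$\mathcal A(t;t')=\langle0|\,\mathcal T\prod_{i=1}^m b_1^\dagger(t_i)\,b_\ell(t_i')\,|0\rangle\in[0,1]. \tag{7}$$

The pair $(t_i,t_i')$ is the $i$th *kink line*, and $t_i'-t_i$ is its *delay*. For a single line write $\mathcal A=G(t'-t)$, and put $\hat G=\int G(\tau)\,d\tau$.

### A. Mapping to a height model

Introduce integer heights with $n_x=\phi_x-\phi_{x-1}$. A hop to the right across bond $x$ lowers $\phi_x$ by one. The operators $b_1^\dagger$ and $b_\ell$ lower $\phi_0$ and $\phi_\ell$.

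Discretize time with a small step $d\tau$, using first-order hopping factors. Every factor in the weight $P(\phi)$ of a history is then $e^{-f}$, where $f$ is a convex, possibly infinite, function of a difference of two heights. In particular, a hop contributes $(w\,d\tau)^{|\Delta\phi_x|}$, and in Model A we have $n_xn_{x+1}=(\phi_{x+1}-\phi_{x-1}-1)_+$. Therefore

$$P(\phi)P(\phi')\le P(\phi\vee\phi')\,P(\phi\wedge\phi'), \tag{8}$$

where $\vee$ and $\wedge$ are the pointwise maximum and minimum.

This inequality survives summation over any subset of the heights, and it implies that increasing observables are positively correlated [11]. We sum over the interior heights, with free boundary conditions in the distant past and future, and draw three conclusions.

First, the constant boundary heights $(0,N+1)$ and $(1,N)$ give $\gamma_N\ge0$. The levels are therefore ordered.

Second, compare the boundary history in Eq. (7), started from $(0,N_0)$, with the constant history $(-r,N_0-r)$. This gives

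$$\mathcal A(\text{lines }1,\dots,m)\le\mathcal A(\text{lines }1,\dots,r)\,\mathcal A(\text{lines }r+1,\dots,m). \tag{9}$$

Third, two single-line histories give $G(\tau)G(\tau'+a)\le G(\tau+a)G(\tau')$ for $\tau<\tau'$ and $a>0$. If $e$ is the lowest positive level, then $G(\tau)\sim Ae^{-e\tau}$ at large $\tau$, with $A>0$. Sending $\tau'\to\infty$ and then $a\to\infty$, we obtain

$$G(\tau)\le Ae^{-e\tau}\qquad\text{for all }\tau. \tag{10}$$

Equation (10) prevents a kink line from bypassing a low-lying level.

### B. Mapping to a Lee–Yang polynomial

Let $1,2$ denote creation operators and $3,4$ annihilation operators, at arbitrary pins and times. Appendix A shows that the three quantities

$$\sqrt{\langle1234\rangle},\qquad\sqrt{\langle13\rangle\langle24\rangle},\qquad\sqrt{\langle14\rangle\langle23\rangle} \tag{11}$$

obey the triangle inequalities. The brackets are time-ordered thermal averages, on a ring or a segment. A bond may have unequal forward and backward amplitudes $J,J'\ge0$, provided $V\le2\sqrt{JJ'}$.

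This controls the neutral excitations of a segment:

$$\text{the spectral gap in the }N\text{-vortex sector is at least }\gamma_N/2. \tag{12}$$

To prove it, assume $\gamma_N>0$ and choose $\mu$ so that $N=N_0$. We have $n=b^\dagger b$ in Model A and $n=1+b^\dagger b-bb^\dagger$ in Model B. Also,

$$\langle b_y(\tau)b_x^\dagger(0)\rangle\,\langle b_y^\dagger(\tau)b_x(0)\rangle\le e^{-\gamma_N\tau}.$$

By Eq. (11), every density covariance is $O(e^{-\gamma_N\tau/2})$. The same then holds for $Q=\sum_{x=1}^{\ell-1}\phi_x$, where $\phi_0=0$.

If $|f|\le1$, both $2Q+f$ and $2Q-f$ are increasing functions of the heights. Their positive correlation gives, as in Ref. [12],

$$\mathrm{Cov}[f(\tau),f(0)]\le4\,\mathrm{Cov}[Q(\tau),Q(0)].$$

Taking $f$ proportional to the ratio of the first excited wave function to the ground state proves Eq. (12). Related Lee–Yang gap bounds, for spins in a symmetry-breaking field, appear in Ref. [13].

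## III. Decomposition at weak links

### A. One-way bonds

Let $s\ll1$ be the scale of the flux under study. Cut every bond with $w_x\le s^2$. The probability $p$ of a cut tends to zero with $s$, but $p\ge cs^{2\alpha}$.

The cuts divide the ring into independent *blocks* with geometrically distributed lengths. For a block quantity $X$, write $\overline X=p\,\mathbb EX$ for its average per pin, so that $L^{-1}\sum_jX_j\to\overline X$. The one block containing the origin of the ring does not affect these limits.

Define $H'$ by deleting the interaction and the backward hopping on each cut bond, and call its ground energy $E'$. Noninteracting chains with one-way bonds were studied in Ref. [14]. We claim that, for $h\ge0$,

$$|E-E'|\le6\sum_{\rm cut}w_x.$$

Deleting the diagonal interactions costs at most $2w_x$ per cut. Next multiply the backward amplitudes on the cuts by $\theta\in(0,1]$, and consider the hopping rates

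$$j^+=w_xe^h\langle b_{x+1}^\dagger b_x\rangle,\qquad j^-=\theta w_xe^{-h}\langle b_x^\dagger b_{x+1}\rangle.$$

Equation (11), applied to $b_x^\dagger b_xb_{x+1}^\dagger b_{x+1}$, gives $j^+j^-\le4\theta w_x^2$. The ring is gauge equivalent to one with symmetric hoppings and nonnegative tilt, so its current $j^+-j^-$ is nonnegative. Hence $j^-\le2w_x\sqrt\theta$.

The $\theta$ derivative of $\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H}$ is $\sum_{\rm cut}j^-/\theta$. Its integral is at most $4w_x$ per cut, which proves the claim.

At $h=0$, removing a cut bond altogether changes the energy by $O(w_x)$. With $E_{\rm bl}=\sum_jE_{*,j}$, we conclude that

$$W(h)=\frac{E_{\rm bl}-E'}L+O(ps^2). \tag{13}$$

Now gauge the tilt onto the cuts and expand in the remaining hops across them:

$$\mathrm{Tr}\,e^{-\beta(H'-E_{\rm bl})}=\sum_m\Big(e^{hL}\prod_{\rm cut}w\Big)^m\,\mathrm{Tr}\prod_jT_j^{(m)}. \tag{14}$$

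Here $T_j^{(m)}$ acts on functions of $m$ ordered times in $[0,\beta]$. Its kernel is Eq. (7) with the ground-state average replaced by $\mathrm{Tr}\,e^{-\beta\mathcal K_j}(\cdots)$.

### B. Density of levels

Let $\Omega_s=\overline{E_*}$. The bound at $h=0$ shows that $\Omega$ exists and that $\|\Omega_s-\Omega\|_\infty\le Cs^2$. Because the levels are ordered, their density per pin at energy $e$ is $\kappa_s(\mu+e)$, where $\kappa_s=-\Omega_s''$.

A block depends on $\mu$ only through $\epsilon_x-\mu$. Derivatives of its mean occupation can therefore be moved onto $\prod_x\rho(\epsilon_x)$, which gives

$$\|\Omega_s'''\|_\infty\le C\,\overline{\ell^3}\le Cs^{-4\alpha}.$$

Apply the Landau–Kolmogorov inequality $\|f''\|\le C\|f\|^{1/3}\|f'''\|^{2/3}$ to $\Omega_s-\Omega_{s'}$, for $s/2\le s'\le s$. It gives $\|\kappa_s-\kappa_{s'}\|_\infty\le Cs^{(2-8\alpha)/3}$, which is summable over dyadic scales. Thus $\kappa_s$ converges uniformly to a bounded continuous $\kappa=-\Omega''$. This proves result 1.

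Let $\delta$ and $\Lambda$ be the smallest and second smallest of the $|e_N|$ in a block, with $\Lambda=\infty$ if there is only one level. Appendix B proves an interacting analogue of Minami's estimate [15]. For small $\delta_0\le\Lambda_0$ and any fixed bonds,

$$\mathbb P(\delta\le\delta_0,\ \Lambda<\Lambda_0)\le C\ell^{13/4}\delta_0\Lambda_0^{1/2}. \tag{15}$$

### C. Three kinds of blocks

Two configurations of a block with equal $N$ are connected by at most $q\ell^2$ hops, each of amplitude at least $s^2$. The diagonal entries of $\mathcal K$ are $O(\ell)$. For a large constant $C_0$, put

$$D_\ell=C_0\ell^2\ln(\ell/s). \tag{16}$$

The exponential series shows that, for $1\le\tau\le2$, all entries of $e^{-\tau\mathcal K}$ within a sector are at least $e^{-D_\ell}$. The same bound follows for the components of each sector's normalized ground state. After enlarging $C_0$, it also holds for $A$, and for $G$ on one of the intervals $[1,2]$ and $[-2,-1]$. Since $G(\tau)\le e^{-\delta|\tau|}$, we have $e^{-D_\ell}\le\hat G\le2/\delta$.

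Choose the scales

$$
\begin{gathered}
\ell_0=s^{-1/30},\qquad\delta_0=s^{6/7},\qquad\Lambda_0=s^{3/5},\qquad D=D_{\ell_0},\\
\tau_0=\frac{12D}{\Lambda_0},\qquad\tau_1=\frac1{s\ln(1/s)},\qquad\varepsilon=\delta_0\tau_0.
\end{gathered}\tag{17}
$$

They satisfy $\tau_0\ll D/\delta_0\ll\tau_1\ll1/s$ and $s\ll\varepsilon\ll1$.

Call a block *bad* if $\ell>\ell_0$, or if both $\delta\le\delta_0$ and $\Lambda<\Lambda_0$. Any other block is *resonant* if $\delta\le\delta_0$, and *quiet* otherwise. Three error terms will occur, and each is $o(s)$:

$$\overline{1_{\rm bad}\,[D_\ell+\ln_+(2/\delta)]},\qquad\varepsilon\,\overline{1_{\rm res}},\qquad\tau_1^{-2}\,\overline{1_{\rm quiet}(D/\delta)^2}. \tag{18}$$

Indeed, blocks longer than $\ell_0$ contribute less than any power of $s$, because $2\alpha<1/30$. Also $\overline{\ln_+(s^3/\delta)}=O(s^3)$, so the logarithm can be absorbed into $D_\ell$. Equation (15) and the bounded level density then bound the three terms by constants times

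$$D\ell_0^{9/4}\delta_0\Lambda_0^{1/2},\qquad\delta_0^2\tau_0,\qquad\frac{D^2}{\delta_0\tau_1^2}.$$

Up to logarithms these are $s^{853/840}$, $s^{22/21}$ and $s^{106/105}$.

For a resonant block we write the formulas for a positive level $e=\delta$. A negative level gives the same formulas with time reversed. By Eq. (12), the sector $N_0+1$ has a gap of at least $\Lambda_0/4$. Moreover $G(-v)\le e^{-\Lambda_0v}$ for $v>0$. Together with Eq. (10), these facts give

$$G(\tau)\ge(1-s^2)Ae^{-\delta\tau}\quad(\tau\ge\tau_0),\qquad\hat G=\frac A\delta\,[1+O(\varepsilon)]. \tag{19}$$

Finally, let $w$ be the cut bond that follows a block, and define

$$h_s=-\overline{\ln(w\hat G)}. \tag{20}$$

Since $\mathbb P(\delta<x)\le Cx/p$, we have $\mathbb E\ln\hat G\le\ln(C/p)$. Hence $h_s\ge p\ln(1/s)\gg s$.

## IV. Exact results for an isolated resonance

An ideal resonance delays each line by an exponential time and holds only one extra vortex. On a time circle of length $\beta'$, its kernel is

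$$\prod_{i=1}^m\delta\,e^{-\delta(y_i'-y_i)}\,1(y_i<y_i'<y_{i+1}),\qquad y_{m+1}=y_1+\beta'. \tag{21}$$

As usual for nonintersecting walks [16], a determinant diagonalizes it. Take

$$\Psi(y)=\prod_{i<k}\sin\frac{\pi(y_k-y_i)}{\beta'}\ \propto\ \det\big[e^{i\omega y_k}\big],$$

where $\omega$ runs over the $m$ frequencies spaced by $2\pi/\beta'$ and centered on zero. Integration over $y_k'$ turns row $k$ into

$$\frac{\delta}{\delta-i\omega}\Big[e^{i\omega y_k}-e^{-\delta(y_{k+1}-y_k)}e^{i\omega y_{k+1}}\Big].$$

Row operations now show that $\Psi$ is an eigenfunction, with eigenvalue

$$\lambda=\big[1+(-1)^me^{-\delta\beta'}\big]\prod_\omega\big(1+\omega^2/\delta^2\big)^{-1/2}. \tag{22}$$

By reflection, the same holds for the transposed kernel. Since $\Psi>0$, Schur's test shows that $\lambda$ is also the operator norm.

Define

$$F(\nu)=\frac12\int_0^\nu\ln\Big(1+\frac{\pi^2v^2}{\delta^2}\Big)dv,\qquad\Phi(\nu)=\nu F'(\nu)-F(\nu)\le\nu. \tag{23}$$

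Comparing the sum over $\omega$ with an integral gives, for every $\nu>0$,

$$
\begin{aligned}
\lambda&\ge e^{-\beta'F((m+1)/\beta')}&&(m\text{ even}),\\
\lambda&\le2\,e^{-(m-1)F'(\nu)+\beta'\Phi(\nu)}&&(\text{all }m).
\end{aligned}\tag{24}
$$

For the second bound, use $F'(|v|)\ge F'(\nu)-[F'(\nu)-F'(|v|)]_+$ at $v=\omega/\pi$.

The compressibility enters through the identity $\int_{-\infty}^\infty\frac12\ln(1+\pi^2v^2/e^2)\,de=\pi^2v$. For $\nu$ of order $s$, it gives

$$\overline{1_{\rm res}F(\nu)}=\tfrac12\pi^2\kappa\nu^2+o(s^2),\qquad\overline{1_{\rm res}F'(\nu)}=\pi^2\kappa\nu+o(s). \tag{25}$$

To check the error in $F'$, note that the range $|e|>\delta_0$ contributes $O(s^2/\delta_0)$, and the range $|e|<s^3$ is negligible. The remaining levels of a bad block contribute at most $CD_\ell$, which Eq. (18) controls. The error in $F$ follows from $F\le\nu F'$.

## V. Bounds on the tilt energy

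In this section $s/2\le\nu\le2s$. The final inequalities hold with probability tending to one as $L\to\infty$. The symbol $\eta$ denotes a deterministic quantity that tends to zero with $s$.

### A. Lower bound

Fix a large even $m$, set $\beta=m/\nu$, and keep only that term in Eq. (14).

Suppose that, in a given block, the time intervals spanned by successive lines are separated by at least $\tau_1/4$. Keep only the sector $N_0$ between these intervals. There we have the entrywise bound $e^{-\tau\mathcal K}\ge z\,|0\rangle\langle0|$, with $z=e^{-D_\ell}$. If the block is not bad, Eq. (12) improves this to $z=1-e^{2D-\delta_0\tau_1/4}\ge1-s^2$. Hence

$$T^{(m)}(t;t')\ge z^m\prod_iG(t_i'-t_i). \tag{26}$$

To maintain the separation, we attach a hard rod of length $\tau_1$ to each line. At every cut write

$$t_i=y_i+i\tau_1+\xi_i+t_{\rm c},\qquad|\xi_i|\le\tau_1/4. \tag{27}$$

The $y_i$ are ordered on a circle of length $\beta'=\beta-m\tau_1$. The shift $t_{\rm c}$ is common to all lines, and initially $\xi_i=0$. We allow the following moves.

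- **Resonant block.** The $y_i$ move according to Eq. (21), and $t_{\rm c}$ advances by $\tau_0$. By Eq. (19), the weight is at least $[(1-C\varepsilon)\hat G]^m$ times the ideal kernel.
- **Quiet block.** Each delay is restricted to $|\tau|\le4D/\delta$, which retains at least a fraction $1-s^2$ of $\hat G$. The mean of the restricted delay distribution is added to $t_{\rm c}$, and the remainder to $\xi_i$.
- **Bad block.** We do the same, using the unit interval on which $G\ge e^{-D_\ell}$. Relative to $\hat G$, the logarithmic cost per line is at most $2D_\ell+\ln_+(2/\delta)$.

These moves keep the intervals separated as long as $|\xi_i|\le\tau_1/4$. A sequence of configurations is counted at most $m$ times, through the cyclic choice of labels.

The $\xi_i$ are independent centered random walks with increments much smaller than $a=\tau_1/4$. Let $\sigma_j^2$ be the variances of the increments. A walk stays in $[-a,a]$ with probability at least $\exp(-C\sum_j\sigma_j^2/a^2)$.

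To see this, take $f(\xi)=(1-\xi^2/a^2)_+^2$. This function is convex for $|\xi|\ge a/\sqrt3$, exceeds $1/4$ for $|\xi|\le0.7a$, and satisfies $f''\ge-4/a^2$. Each increment therefore multiplies its expectation by at least $1-8\sigma_j^2/a^2$. Since $f$ vanishes outside the interval, iteration gives the bound.

The integration over the $y_i$ gives at least a constant times $\prod_j\lambda_j$, because $0\le\Psi\le1$.

It remains to close the ring. Reserve a number of blocks that depends only on $\beta$, and treat them as bad. Across them, interpolate linearly back to the initial configuration, apart from the prescribed common shifts. Interpolation preserves the separations. Integrating over a small neighborhood of this path gives a positive factor whose logarithm is $o(L)$.

By Eq. (18), all losses other than the $\lambda_j$ amount to $o(s)$ per line and per pin. Now use $\mathrm{Tr}\,e^{-\beta H'}\le(q+1)^Le^{-\beta E'}$, and send first $L$ and then $m$ to infinity. Since $m/\beta'=\nu[1+o(1)]$, Eqs. (13), (24) and (25) give

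$$W(h)\ge\nu(h-h_s)-\tfrac12\pi^2\kappa\nu^2-\eta s^2\qquad(h\ge0). \tag{28}$$

### B. Upper bound

Here we send $\beta\to\infty$ at fixed $L$. Factors that are polynomial in $\beta$ and independent of $m$ can then be ignored. We write $\lesssim$ for an inequality up to such factors.

We first replace traces by ground-state amplitudes. Consider a diagonal matrix element in the sector $N_0+r$, with $r>0$. Prepare that sector from $|0\rangle$ by inserting $r$ vortices before time $0$, and remove them after time $\beta$. The prepared states have strictly positive components, so the matrix element is at most a constant times the resulting amplitude.

By Eq. (9), we may discard the first $r$ and the last $r$ lines. This leaves $\mathcal A(t_1,\dots,t_{m-r};t_{r+1}',\dots,t_m')$. The case $r<0$ is the same. The unused times contribute a power of $\beta$ to the $L^2$ operator norm, and the shift $|r|\le q\ell$ changes the bounds below only by a constant. It therefore suffices to bound the norm of $\mathcal A$.

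For any block, Eq. (9) gives $\mathcal A\le\prod_iG(t_i'-t_i)$. Young's inequality then yields $\|T^{(m)}\|\lesssim\hat G^m$.

For a resonant block we need more. Put $R(v)=\min(1,e^{D-\Lambda_0v/4})$. Equation (10) and the bound at negative times give

$$G(\tau)\le\tilde G(\tau)\equiv Ae^{-\delta\tau}R(-\tau).$$

If two lines overlap for a time $v=t_1'-t_2>0$, the block holds two extra vortices during that time, at an energy of at least $\delta+\Lambda_0$. Using $A\ge e^{-D}$ and Eq. (9), we find for either sign of $v$ that

$$\mathcal A(t_1,t_2;t_1',t_2')\le\tilde G(t_1'-t_1)\,\tilde G(t_2'-t_2)\,R(v)^2.$$

Split the $m$ lines into consecutive pairs in the two possible ways, and take the geometric mean:

$$\mathcal A\le\prod_{i\le m}Ae^{-\delta(t_i'-t_i)}R(t_i-t_i')\prod_{i<m}R(t_i'-t_{i+1}). \tag{29}$$

This is Eq. (21) with softened constraints. To make them sharp, use

$$R(v)\le\sum_{a\ge1}s^{a-1}\,1(v\le a\tau_0).$$

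A term of the expanded product imposes $t_i-t_i'\le a_i\tau_0$ and $t_i'-t_{i+1}\le a_i'\tau_0$. Set

$$y_i=t_i+d_i,\qquad y_i'=t_i'+d_i+a_i\tau_0,\qquad d_i=\tau_0\sum_{k<i}(a_k+a_k').$$

These translations preserve $L^2$ norms and turn the constraints into $y_i\le y_i'\le y_{i+1}$. Apart from its powers of $s$, the term is thus dominated by $(A/\delta)^me^{\delta\tau_0\sum a_i}$ times the ideal kernel, on a circle of length $\beta'=\beta+\tau_0\sum(a_i+a_i')$.

Now apply Eq. (24), with $\Phi\le\nu$. Each sum over an integer $a$ contributes at most $\sum_as^{a-1}e^{a\tau_0(\delta+\nu)}=1+O(\varepsilon)$. With Eq. (19), we obtain

$$\|T^{(m)}\|\lesssim\hat G^m\exp\big\{-m[F'(\nu)-C\varepsilon]+\beta\Phi(\nu)\big\}. \tag{30}$$

In Eq. (14), bound the kernel of one block by a constant and all the others by their norms. The ordered times have volume $\beta^m/m!$, so

$$\mathrm{Tr}\,e^{-\beta(H'-E_{\rm bl})}\lesssim e^{\beta\sum_{\rm res}\Phi}\sum_m\frac{(\beta e^{LY})^m}{m!}.$$

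Here $Y$ converges, as $L\to\infty$, to $h-h_s-\pi^2\kappa\nu+o(s)$, by Eqs. (18), (20) and (25). When $Y<0$, it follows that $E_{\rm bl}-E'\le\sum_{\rm res}\Phi+1$. Therefore

$$W(h_s+\pi^2\kappa\nu-\eta s)\le\tfrac12\pi^2\kappa\nu^2+\eta s^2. \tag{31}$$

## VI. Transverse flux near the critical tilt

### A. Fixed parallel field

Apply Eq. (28) at scale $s$ and Eq. (31) at a scale $s'\in[s/2,2s]$, with the same $\nu$. Then exchange the two scales. The result is $|h_s-h_{s'}|=o(s)$. Summing over dyadic scales shows that $h_s$ has a limit $h_c$, and that $h_s-h_c=o(s)$. Since $h_s\gg s$, this limit is positive.

If $0\le h<h_c$, Eq. (31) and monotonicity give $W(h)\le Cs^2$ for every small $s$. Hence $W\to0$, and by convexity $B\to0$.

If $h>h_c$ and $\kappa>0$, choose $\nu=s=(h-h_c)/(\pi^2\kappa)$ in Eq. (28). In Eq. (31), choose $\nu=s$ larger than this by a factor arbitrarily close to one. The two bounds match:

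$$W(h)=\frac{(h-h_c)_+^2}{2\pi^2\kappa}\,[1+o(1)]. \tag{32}$$

The derivative of a convex function lies between neighboring difference quotients, so Eq. (5) follows.

### B. Fixed vortex density

We first show that $h_c$ is continuously differentiable. Move two $\mu$ derivatives of Eq. (20) onto $\prod\rho$, and use

$$|\ln\hat G|\le D_\ell+\sum_N\ln_+(2/|e_N|).$$

The first term contributes at most $C\ell^2D_\ell$ per block. For the second, integrate along a uniform shift of all the $\epsilon_x$, which moves each level at unit speed. Along that line, the second derivative of $\prod\rho$ is bounded by the integral of the absolute third derivative. This gives $C\ell^4$ per block. Hence $\|h_s''\|\le Cs^{-6\alpha}\ln^2(1/s)$.

On a compact interval, $\|f'\|\le C(\|f\|+\sqrt{\|f\|\,\|f''\|})$. Since $h_s-h_{s/2}=o(s)$, the derivatives $h_s'$ converge uniformly along dyadic scales. This completes result 2.

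Appendix A shows that the ground energy of the tilted ring is convex in $N$. At fixed $N$ it therefore equals $\max_\mu[E(\mu,h)+\mu N]$.

Let $N/L\to n(\mu_0)$. Put $\Delta=h-h_c(\mu_0)>0$ and $\mu=\mu_0+x\Delta$. By Eq. (32), the quantity to be maximized is, per pin,

$$\text{const}-\Delta^2\left[\frac{\kappa x^2}2+\frac{(1-h_c'x)_+^2}{2\pi^2\kappa}\right]+o(\Delta^2).$$

Concavity in $\mu$ allows us to pass to the maximum. It equals

$$\text{const}-\frac{\Delta^2}{2(\pi^2\kappa+h_c'^2/\kappa)}+o(\Delta^2).$$

Convexity of the tilt energy in $h$ then gives Eq. (6). For $|h|<h_c$, the choice $\mu=\mu_0$ shows that the tilt energy vanishes in this ensemble too.

As a check, consider free fermions with a smooth density of states. The flux is $\mathrm{Im}\,z/\pi$, where $z$ is the complex Fermi energy [4]. At fixed $n$, this energy moves so that the complex Lyapunov exponent [5] changes by $h-h_c$. That exponent has derivative $h_c'-i\pi\kappa$ at $\mu+i0$, which reproduces Eq. (6).

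## VII. Summary

For Models A and B with the disorder of Eq. (3), the transverse Meissner effect ends in a continuous transition with $\zeta=1$. The linear onset found in Ref. [4] is therefore not special to free fermions, and the prediction $\zeta=1/2$ fails for these interacting arrays.

Interactions enter the onset only through $h_c$ and $\kappa$. At fixed parallel field, the onset slope multiplied by the compressibility of the glass equals $1/\pi^2$, whatever the values of $V_x$ or $U$ in the stated ranges.

The proof needs weak links, and we have not optimized the threshold $\alpha<1/60$. It does not cover hopping that is bounded away from zero, identical pins, or unlimited occupation of a pin. We expect Eqs. (5) and (6) to hold in any planar Bose glass with a smooth, nonzero compressibility, but that extension remains open.

## Appendix A: The triangle inequality

We use a Lee–Yang property of the type found by Suzuki and Fisher [17]. Call a polynomial *stable* if it has no zero when all its variables have positive real part. To an operator $M$ on hard-core sites associate the polynomial

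$$\sum_{\mathbf n,\mathbf n'}\langle\mathbf n|M|\mathbf n'\rangle\prod_xu_x^{n_x}v_x^{n_x'}.$$

We need two published facts.

1. If $P_0+P_1u+P_2v+P_3uv$ is stable, where the $P_i$ depend on other variables, then $P_0+P_3$ is stable or identically zero [18]. Operator products and traces therefore preserve stability.
2. A nonzero quadratic form with nonnegative coefficients is stable if and only if its matrix has exactly one positive eigenvalue [19].

The second fact implies that a nonzero polynomial with nonnegative coefficients,

$$c_0+\sum_{i,k=1}^2c_{ik}u_iv_k+c_*u_1u_2v_1v_2, \tag{A1}$$

is stable exactly when the square roots of $X=c_0c_*$, $Y=c_{11}c_{22}$ and $Z=c_{12}c_{21}$ obey the triangle inequalities.

To see this, replace $v_k$ by $1/v_k$ and multiply by $v_1v_2$. The resulting quadratic form has zero diagonal, and its determinant is a positive multiple of $X^2+Y^2+Z^2-2XY-2YZ-2ZX$. The triangle inequalities say that this determinant is nonpositive, which is necessary for a single positive eigenvalue. Conversely, a nonpositive determinant with two or more positive eigenvalues would leave exactly one negative eigenvalue. Since the trace is zero, the cube of the matrix would then have negative trace. That is impossible for a nonnegative matrix.

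In Model A, evolution of one bond for a time $\tau$ gives a polynomial of the form (A1). With $w=\sqrt{JJ'}$, the three square roots are $e^{-V\tau/2}$, $\cosh w\tau$ and $\sinh w\tau$. They form a triangle when $|V|\le2w$. The potential gives the stable polynomial $1+e^{-(\epsilon-\mu)\tau}uv$. The insertions $1+zb^\dagger$ and $1+zb$ give $1+uv+zu$ and $1+uv+zv$, which are stable in $(u,v,z)$.

In Model B, represent a pin by the symmetric subspace of two hard-core sites, with $b^\dagger=(\sigma_1^++\sigma_2^+)/\sqrt2$. The hopping becomes a sum of hard-core hoppings. The symmetric projector $\Pi$, multiplied by the interaction factor, has polynomial

$$1+\tfrac12(u_1+u_2)(v_1+v_2)+e^{-U\tau}u_1u_2v_1v_2,$$

which is stable. A creation insertion is $\Pi(1+\sqrt2z\sigma_1^+)\Pi$, and likewise for annihilation.

A Trotterized trace with two creation and two annihilation insertions is therefore stable. By conservation of vortex number it has the form (A1). The Trotter limit gives the triangle inequalities for Eq. (11).

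Finally, set all variables equal to $z$ in the polynomial of $e^{-\beta H}$. The result is $\sum_Nc_Nz^{2N}$, and stability forces its roots in $z^2$ to be real and negative. Newton's inequalities give $c_N^2\ge c_{N-1}c_{N+1}$. As $\beta\to\infty$, this proves that the ground energy of the ring is convex in $N$.

## Appendix B: Probability of two nearby levels

Let $E_N(u)$ be the lowest $N$-vortex eigenvalue of $K+uQ$. For $u>0$, with $u\le U$ in Model B, we claim that

$$E_N(u)+E_N(-u)\le E_{N+1}+E_{N-1}-u. \tag{B1}$$

The proof adapts the entropy argument for the four functions theorem in Ref. [20].

On a finite discretized time circle, sample Gibbs histories $\phi^\pm$ with boundary heights $(0,N\pm1)$. Reveal their coordinates one at a time, using the same uniform random number in both conditional distribution functions. By Eq. (8), each conditional distribution increases with the heights already revealed. The difference $d=\phi^+-\phi^-$ therefore satisfies $0\le d\le2$ everywhere.

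Define

$$\psi^1=\phi^+\wedge(\phi^-+1),\qquad\psi^2=[\phi^+\vee(\phi^-+1)]-1.$$

Both histories have $N$ vortices. By Eq. (8), their total action $-\ln P(\psi^1)-\ln P(\psi^2)$ is no larger than that of $\phi^\pm$.

Their total entropy is no smaller. Given the revealed coordinates, taking the minimum and maximum replaces two distribution functions by their pointwise maximum and minimum. At each integer, the two new probabilities have the same sum as the old ones and lie between them. Concavity, followed by the fact that conditioning lowers entropy, proves the entropy inequality.

Now $\psi^1-\psi^2$ equals one where $d=1$, and zero elsewhere. At each time, $d$ goes from $0$ to $2$ across the block. If it passes through $1$, then $Q(\psi^1)-Q(\psi^2)\ge1$. It can skip $1$ only in Model B. In that case the occupations $(2,0)$ of some pin become $(1,1)$, which lowers the energy by $U$.

Use $\psi^1$ and $\psi^2$ as trial distributions for $K-uQ$ and $K+uQ$ in the Gibbs variational principle. The continuum and zero-temperature limits give Eq. (B1).

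The second difference $2E_N-E_N(u)-E_N(-u)$ is nonnegative by concavity. By Eq. (B1), it is at least $u-\gamma_N$. Its disorder average is at most $Cu^2\ell^{7/2}$. Indeed, the first $u$ derivative is $\langle Q\rangle\le q\ell^2$, and the second can be moved onto $\prod\rho$ using

$$\Big\|\sum_xv_x\partial_x\prod\rho\Big\|_1\le|v|\,I^{1/2},\qquad I=\int\frac{\rho'^2}\rho,$$

with $v_x=\ell-x$. The integral $I$ is finite because $\rho'^2\le2\|\rho''\|_\infty\,\rho$. Taking $u=4\Lambda_0$, Markov's inequality gives

$$\mathbb P(\gamma_N<2\Lambda_0)\le C\Lambda_0\ell^{7/2}. \tag{B2}$$

A uniform shift of the $\epsilon_x$ leaves every charge gap unchanged and moves every level at unit speed. Along such a line, $\prod\rho$ is bounded by the integral of its absolute derivative. Hence, for any $N$ and $N'$,

$$
\begin{aligned}
\mathbb P(|e_{N'}|\le\delta_0,\ \gamma_N<2\Lambda_0)&\le2\delta_0\int1(\gamma_N<2\Lambda_0)\,\Big|\sum_x\partial_x\prod\rho\Big|\\
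&\le C\delta_0\,\ell^{1/2}\big(\Lambda_0\ell^{7/2}\big)^{1/2},
\end{aligned}
$$

by the Cauchy–Schwarz inequality. The event in Eq. (15) requires a level within $\delta_0$ of zero with an adjacent gap below $2\Lambda_0$. Summing over the at most $2q\ell$ possibilities proves Eq. (15).
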